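\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\newcommand{\W}{\mathbf{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\val}{{\rm val}}
\newcommand{\deck}{{\rm deck}}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\numberwithin{equation}{section}

\begin{document}
\title[Crystals and card guessing]
{Crystals of quasi-ribbon tableaux and card guessing after a shelf shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Diaconis, Fulman and Holmes on the optimal way to
guess the cards of a deck mixed by a shelf shuffling machine, for any number of
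cards and shelves. The possible decks correspond to connected components in the
$\gl_{m|m}$-crystal of words for a Borel subalgebra whose simple roots are all
odd isotropic. We also find all optimal strategies, an exact formula for the
optimal expected score, and a central limit theorem for the score.
\end{abstract}

\maketitle

\section{Introduction}

The shelf shuffle is a model of a casino shuffling machine, introduced by
Diaconis, Fulman and Holmes \cite{DFH}. The machine sends each of $n$ cards to
one of $m$ shelves at random, and puts it above or below the cards already
there. To test the machine, they considered the following game. The shuffled
cards are turned up one at a time, and a player guesses each card before it is
shown. They proposed to guess the next larger available card after an ascent
and the next smaller one after a descent, and conjectured that this strategy is
optimal \cite[Section 5.1]{DFH}. In their simulation with $52$ cards and $10$
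shelves it gives about $9.3$ correct guesses, against $4.5$ for a uniformly
random deck. Clay \cite{Cl} proved the conjecture for $m=1$, where the expected
score is $3n/4$, and Kuba \cite{Ku} studied the distribution of the score in
that case. To our knowledge, the conjecture has remained open for $m\geq 2$.
The same game for the riffle shuffle is treated in \cite{BD,L}, and other
statistics of shelf shuffles in \cite{T}.

In this paper we prove the conjecture for all $m$ and $n$. The shuffle is related
to the work of Kwon \cite{Kw}, who applied the crystal base theory of Benkart,
Kang and Kashiwara \cite{BKK} to a Borel subalgebra of $\gl_{m|m}$ having only
odd isotropic simple roots. He showed that the crystal of words then splits
into crystals of quasi-ribbon tableaux. We observe that the recording tableau
of his insertion is exactly the deck produced by the machine. Thus the
probability of a deck is the relative size of a connected component, and the
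conjecture becomes an inequality between sizes of components. The size is a decreasing function of the
number of valleys of the deck. This last fact is known: it follows from
Stembridge's theory of enriched $P$-partitions \cite{St}, and was proved for
shelf shuffles in \cite{DFH} (see also \cite{FP}). We then construct a matching
of decks which shows that no guess is better than the proposed one. It
also identifies all ties, so we obtain every optimal strategy
(Theorem \ref{main}).

Next, we compute the optimal expected score $E_{n,m}$ exactly
(Theorem \ref{exact}). For the casino machine, $E_{52,10}\approx 9.297$. Let
$H_k=1+\hf+\cdots+\frac1k$. For fixed $m$, the formula gives
\begin{equation*}
E_{n,m}=\frac{H_{2m}}{2m}\,n+\frac32-\frac1{4m}-\sum_{k=1}^{2m}\frac1{k^2}
\end{equation*}
up to an exponentially small error; the leading term was predicted in
\cite{Cl}. When $n/2m$ tends to $\lambda>0$, it gives
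$E_{n,m}\sim\lambda\coth\lambda\cdot\log n$. We also show that the score is
asymptotically normal for fixed $m$, with an explicit variance.

Section 2 identifies the outcomes of the shuffle with connected components of a
crystal and computes their sizes. Section 3 contains the proof of the
conjecture. Section 4 deals with the number of correct guesses.

\section{Crystal graphs and shelf shuffles}

\subsection{The crystal of words}
Fix positive integers $m$ and $n$, and put $M=2m$. Let
$$\N=\Big\{\,\tfrac12\prec 1\prec \tfrac32\prec 2\prec\cdots\prec m\,\Big\},$$
where the integers are even and the half integers are odd. The associated
simple roots of $\gl_{m|m}$ are $\alpha_i=\epsilon_i-\epsilon_{i+\hf}$
($i\in\N$, $i\neq m$), and all of them are odd isotropic.

Let $\W$ be the set of words $u=u_1\cdots u_n$ with letters in $\N$. We recall
its crystal structure from \cite[Section 3.1]{Kw}. Among the letters of $u$
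equal to $i$ or $i+\hf$, select the leftmost one if $i$ is an integer, and the
rightmost one otherwise. If the selected letter is $i$, then $f_i$ changes it
to $i+\hf$. If it is $i+\hf$, then $e_i$ changes it to $i$. In the remaining
cases these operators send $u$ to the formal symbol ${\bf 0}$.

\subsection{Shelf shuffles}
We number the cards $1,\ldots,n$, and write a deck from top to bottom as
$w=w_1\cdots w_n\in\Sn$. Given $u\in\W$, put the card $x$ in the {\it pile}
numbered $2u_x\in\{1,\ldots,M\}$. Arrange each odd-numbered pile in increasing
order and each even-numbered pile in decreasing order. Let $\deck(u)\in\Sn$ be
the concatenation of the piles $1,\ldots,M$. The piles $2j-1$ and $2j$ form the
$j$th {\it shelf}.

\begin{df}[\cite{DFH}]{\rm
The {\it $m$-shelf shuffle} is the random permutation $\deck(u)$, where $u$ is
uniformly distributed on $\W$.}
\end{df}

For $w\in\Sn$, put $C(w)=\{\,u\in\W\,|\,\deck(u)=w\,\}$, so that $w$ has
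probability $|C(w)|/M^n$.

The insertion of \cite[Section 3.2]{Kw} sorts $u$ into a quasi-ribbon tableau
$P(u)$, and records the original positions of the letters in a standard ribbon
tableau $Q(u)$. It places a new integer letter before the letters equal to it,
and a new half integer letter after them. Hence $Q(u)$, read from northwest to
southeast, is $\deck(u)$. The decomposition of the crystal of words proved
there therefore says that the non-empty sets $C(w)$ are the connected
components of $\W$.

\begin{ex}{\rm
Let $m=2$ and $u=1\ \frac32\ \hf\ 2\ 1\ \hf$. Then $\deck(u)=365124$ and
\begin{equation*}
P(u)=\begin{array}{ccc}
\hf & & \\ \hf & 1 & 1\\ & & \frac32\\ & & 2
\end{array},\qquad
Q(u)=\begin{array}{ccc}
3 & & \\ 6 & 5 & 1\\ & & 2\\ & & 4
\end{array}.
\end{equation*}
The operator $f_{1/2}$ moves the card $6$ from the first pile to the second,
which leaves the deck unchanged.}
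\end{ex}

\subsection{Sizes of connected components}
For $w\in\Sn$, we set $w_0=w_{n+1}=0$. A {\it valley} of $w$ is a position $i$
($1\leq i\leq n$) with $w_{i-1}>w_i<w_{i+1}$. In particular, $1$ and $n$ are
never valleys. Let $\val(w)$ be the number of valleys. For $0\leq 2v\leq n-1$,
put
\begin{equation}\label{dim}
D(n,v)=\sum_{k\geq 1}2^k\binom{m}{k}\,[z^{k-1}]\,(2z+z^2)^v(1+z)^{n-1-2v},
\end{equation}
where $[z^{k-1}]$ denotes the coefficient of $z^{k-1}$. The next two statements
are known, and we include their proofs.

\begin{prop}[cf.~\cite{DFH,St}]\label{size}
For $w\in\Sn$, we have $|C(w)|=D(n,\val(w))$.
\end{prop}
\pf A word $u\in C(w)$ determines the set of non-empty shelves, say $k$ in
number, and a division of $w$ into $k$ consecutive blocks. Each block increases
up to its largest card and then decreases.

Conversely, fix $k$ shelves and such a division. In the block on the $j$th
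shelf, the cards before the largest one must have the letter $j-\hf$, and those
after it must have the letter $j$. The largest card may have either letter, and
the two choices are exchanged by $e_{j-\hf}$ and $f_{j-\hf}$. So we obtain
exactly $2^k$ words. They form one connected component for the subalgebra
$\gl_{1|1}^{\oplus m}$ with simple roots
$\alpha_{1/2},\alpha_{3/2},\ldots,\alpha_{m-1/2}$.

It remains to count the divisions. We have to cut $k-1$ of the $n-1$ gaps of
$w$, including at least one of the two gaps next to each valley. These pairs of
gaps are disjoint, since no two valleys are adjacent. Hence the number of
divisions is the coefficient in \eqref{dim}. \qed

\begin{cor}[cf.~\cite{DFH}]\label{monotone}
If $\val(w)\leq\val(w')$, then $|C(w)|\geq|C(w')|$. If $\val(w)<\val(w')$ and
$C(w)$ is non-empty, then $|C(w)|>|C(w')|$.
\end{cor}
\pf Since $(1+z)^2-(2z+z^2)=1$, we have $D(n,v)-D(n,v+1)=D(n-2,v)$ for
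$2v+2\leq n-1$. By \eqref{dim}, both $D(n,v)$ and $D(n-2,v)$ are positive if
$v<m$, and zero otherwise. \qed

\section{Optimal strategies}

\subsection{The guessing game}
A {\it history} is a sequence $p=p_1\cdots p_t$ of distinct cards with
$0\leq t<n$. A {\it strategy} assigns a card $G(p)$ to each history $p$. Its
{\it score} on $w\in\Sn$ is the number of $t$ such that
$G(w_1\cdots w_t)=w_{t+1}$. A strategy is {\it optimal} if it maximizes the
expected score for the $m$-shelf shuffle.

Let $Z(p)=\sum_w|C(w)|$, where $w$ runs over the decks beginning with $p$. We
write $px$ for $p$ followed by a card $x$, and define $Z(px)$ in the same way.
The expected score of $G$ is $M^{-n}\sum_pZ(p\,G(p))$. Thus $G$ is optimal if
and only if $x=G(p)$ maximizes $Z(px)$ for every history $p$. A randomized
strategy is a mixture of strategies, so it cannot do better.

Fix a history $p$. We put $c=p_t$, where $c=0$ if $t=0$. We call $p$
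{\it falling} if $t\geq2$ and $p_{t-1}>p_t$, and {\it rising} otherwise. The
cards not in $p$ are called {\it remaining}, and we denote them by $a_i$ and
$b_i$ so that
\begin{equation*}
b_s<\cdots<b_2<b_1<c<a_1<a_2<\cdots<a_r\qquad (r+s=n-t).
\end{equation*}

\begin{df}[\cite{DFH}]{\rm
The strategy $G_0$ is given by
\begin{equation*}
G_0(p)=\begin{cases}
a_1, & \text{if ($p$ is rising and $r\geq1$) or $s=0$},\\
b_1, & \text{if ($p$ is falling and $s\geq1$) or $r=0$}.
\end{cases}
\end{equation*}}
\end{df}

So $G_0$ begins with the card $1$, and then guesses the nearest remaining card
in the direction of the last step. When no card remains in that direction, we
understand that it takes the nearest card in the other direction.

\subsection{A matching of decks}
Let $x$ and $y$ be distinct remaining cards such that no remaining card has a
value between them. We write $x\rightarrow y$ if one of the following holds;
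\begin{itemize}
\item[(1)] $c<x<y$,
\item[(2)] $c>x>y$,
\item[(3)] $y<c<x$ and $p$ is rising,
\item[(4)] $x<c<y$ and $p$ is falling.
\end{itemize}
If we list the remaining cards in increasing order, then any two neighbors are
joined by one arrow, and all the arrows point away from $G_0(p)$.

Suppose that $x\rightarrow y$ and that $w\in\Sn$ begins with $px$. Let $w'$ be
obtained from $w$ by exchanging the cards $x$ and $y$. Then $w\mapsto w'$ is a
bijection from the decks beginning with $px$ to those beginning with $py$. Put
$z=w_{t+2}$ if $w_{t+2}\neq y$, and $z=w_{t+3}$ if $w_{t+2}=y$. Let $\theta=1$
if $z>x$, and $\theta=0$ otherwise.

\begin{lem}\label{exchange}
The difference $\val(w')-\val(w)$ is given by the following table.
\begin{equation*}
\begin{array}{c|cccc}
 & (1) & (2) & (3) & (4)\\ \hline
w_{t+2}\neq y & 0 & 0 & \theta & 1-\theta\\
w_{t+2}=y & \theta & 1-\theta & 1-\theta & \theta
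\end{array}
\end{equation*}
In particular, $\val(w)\leq\val(w')$.
\end{lem}
\pf Any other remaining card, as well as $w_{n+1}=0$, compares with $x$ and
with $y$ in the same way. Note also that $t$ is a valley of a deck beginning
with $p$ if and only if $p$ is falling and the next card is larger than $c$.

Suppose first that $w_{t+2}\neq y$. The only comparison of adjacent entries
that can change is the one between the positions $t$ and $t+1$. It does not
change in the cases (1) and (2). In the case (3), neither $t$ nor $t+1$ is a
valley of $w$, while $w'$ has $\theta$ valleys in these positions. In the case
(4), $w$ has $\theta$ valleys in these positions, while $w'$ has one, at $t$.

Next, suppose that $w_{t+2}=y$. Then $c\,x\,y\,z$ is replaced by
$c\,y\,x\,z$, and only the valleys at $t$, $t+1$ and $t+2$ can change. Let
$\delta=1$ if $p$ is falling, and $\delta=0$ otherwise. In the cases (1)--(4),
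the numbers of valleys of $w$ in these positions are
$$\delta,\qquad \theta,\qquad \theta,\qquad 1,$$
respectively, and those of $w'$ are
$$\delta+\theta,\qquad 1,\qquad 1,\qquad 1+\theta.$$
This gives the second row. \qed

\subsection{Proof of the conjecture}

\begin{thm}\label{main}
For all $m,n\geq1$, the strategy $G_0$ is optimal for the $m$-shelf shuffle of
$n$ cards. Moreover, if $Z(p)>0$, then $G_0(p)$ is the only card $x$ maximizing
$Z(px)$, except in the following cases, where there is exactly one more such
card $y$;
\begin{itemize}
\item[(i)] $G_0(p)=a_1$, $r=2$, and $y=a_2$,
\item[(ii)] $G_0(p)=b_1$, $s=2$, $r\geq1$, and $y=b_2$,
\item[(iii)] $G_0(p)=b_1$, $r=s=1$, and $y=a_1$.
\end{itemize}
\end{thm}
\pf If $x\rightarrow y$, then
\begin{equation}\label{difference}
Z(px)-Z(py)=\sum_w\big(|C(w)|-|C(w')|\big),
\end{equation}
where $w$ runs over the decks beginning with $px$. Each term is non-negative by
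Lemma \ref{exchange} and Corollary \ref{monotone}. Since every remaining card
is reached from $G_0(p)$ by a sequence of arrows, $G_0$ is optimal.

Now, assume that $Z(p)>0$, and let $x=G_0(p)$. Consider the deck
\begin{equation*}
w=\begin{cases}
p\,a_1\cdots a_r\,b_1\cdots b_s, & \text{if $x=a_1$},\\
p\,b_1\cdots b_s\,a_1\cdots a_r, & \text{if $x=b_1$}.
\end{cases}
\end{equation*}
If $p$ is rising or $r=0$, then $w$ has no valley in the positions $\geq t$.
Otherwise it has exactly one, and every deck beginning with $p$ has at least
one. The valleys in the positions $<t$ depend only on $p$. Hence $w$ has the
fewest valleys among the decks beginning with $p$, and $C(w)$ is non-empty by
Corollary \ref{monotone}. So for $x\rightarrow y$, the difference
\eqref{difference} is positive whenever $\val(w')=\val(w)+1$ for this $w$. We
apply Lemma \ref{exchange} to each possible pair $(x,y)$.

Let $(x,y)=(a_1,a_2)$. If $r\geq3$, then $z=a_3$ and \eqref{difference} is
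positive. If $r=2$, then $\theta=0$ for every deck beginning with $px$, and
\eqref{difference} is zero.

Let $(x,y)=(a_1,b_1)$. If $r\geq2$, then $w_{t+2}\neq y$ and $\theta=1$. If
$r=1$, then $w_{t+2}=y$ and $\theta=0$. In both cases \eqref{difference} is
positive.

Let $(x,y)=(b_1,b_2)$. If $s\geq3$ or $r=0$, then $w_{t+2}=y$ and $\theta=0$,
so \eqref{difference} is positive. If $s=2$ and $r\geq1$, then $\theta=1$ for
every deck beginning with $px$, and \eqref{difference} is zero.

Let $(x,y)=(b_1,a_1)$. If $s\geq2$, then $w_{t+2}\neq y$ and $\theta=0$. If
$s=1$ and $r\geq2$, then $w_{t+2}=y$ and $\theta=1$. In both cases
\eqref{difference} is positive. If $r=s=1$, then $w$ gives the only term and
$z=0$, so \eqref{difference} is zero.

The three cases of equality are (i)--(iii), and in each of them no arrow starts
at $y$. Hence there is no other maximizer. \qed

\begin{rem}{\rm
(1) The proof of optimality works for any distribution on $\Sn$ in which the
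probability of $w$ is a weakly decreasing function of $\val(w)$. In particular,
$G_0$ is optimal when the number of shelves is itself random. It is also optimal
after any number of passes through the machine, since an $m_1$-shelf shuffle
followed by an $m_2$-shelf shuffle is a $2m_1m_2$-shelf shuffle \cite{DFH}.

(2) Adding the letter $m+\hf$ to $\N$ gives a $\gl_{m|m+1}$-crystal and a
shuffle with $2m+1$ piles (cf.~\cite{FP}). Here we set $w_{n+1}=n+1$ when
counting valleys, and divide $w_1\cdots w_{n+1}$ into blocks, the last of which
gives the new pile. Then
$|C(w)|=\sum_{k\geq0}2^k\binom mk[z^k](2z+z^2)^v(1+z)^{n-2v}$ with $v=\val(w)$.
This decreases with $v$, and Lemma \ref{exchange} is unchanged. So $G_0$ is
optimal in this case too.}
\end{rem}

\section{The number of correct guesses}

\subsection{An exact formula}
Let $T_{n,m}$ be the score of $G_0$ for the $m$-shelf shuffle, and let
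$E_{n,m}$ be its expectation. In this section we assume that $n\geq2$, and
$\sum_S$ denotes a sum over $S\in\{2,4,\ldots,M\}$. Put $\omega_S=2$ for $S<M$
and $\omega_M=1$, and let
\begin{equation}\label{beta}
\beta_S=nS^{n-1}H_S-\sum_{k=1}^{S}\frac{S^n-(S-k)^n}{k^2},\qquad \beta_0=0.
\end{equation}

\begin{thm}\label{exact}
The optimal expected score is given by
\begin{equation*}
\begin{split}
M^nE_{n,m}={}&\frac32M^n+\sum_S\omega_S\Big(\beta_S-\hf S^{n-1}\Big)
+\sum_{j=1}^{M-1}(-1)^j(M-j)j^n\\
&-\binom{n-1}{2}\sum_{S<M}(M-S-1)S^{n-2}.
\end{split}
\end{equation*}
\end{thm}

For the proof, we first express the direction of a history in terms of the
piles. For $1\leq j\leq M$, let $j^-$ (resp. $j^+$) be the largest odd (resp.
even) integer not exceeding $j$. Given $u\in\W$ and a card $c$, the {\it slot}
$(j,c)$ is the place in the deck which $c$ would occupy if it were in the
pile $j$. Another card $x$ precedes this slot if and only if its pile number is
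at most
\begin{equation}\label{slot}
j^-\quad\text{when $x<c$},\qquad\qquad j^+\quad\text{when $x>c$}.
\end{equation}

\begin{lem}\label{direction}
Suppose that $c$ lies in the pile $\ell$. For $1\leq j\leq\ell$, let $\chi_j=1$
if every card preceding $c$ also precedes the slot $(j,c)$, and $\chi_j=0$
otherwise. Then the indicators that the history ending at $c$ is rising, and
that it is falling, are respectively
\begin{equation*}
\sum_{j\geq1,\ j^+<\ell}(-1)^{j-1}\chi_j\qquad\text{and}\qquad
\sum_{j\geq1,\ j^-<\ell}(-1)^{j}\chi_j.
\end{equation*}
\end{lem}
\pf Put $\chi_0=0$, so that $\chi_0\leq\chi_1\leq\cdots\leq\chi_\ell=1$. Let
$j_0$ be the least index with $\chi_{j_0}=1$. If $j_0=1$, then all the cards
preceding $c$ are smaller than $c$, and the history is rising. If $j_0>1$, then
the card just before $c$ lies between the slots $(j_0-1,c)$ and $(j_0,c)$. By
\eqref{slot}, it is smaller than $c$ if $j_0$ is odd, and larger if $j_0$ is
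even. Hence the two indicators are the sums of $\chi_j-\chi_{j-1}$ over the odd
and over the even $j\leq\ell$. \qed\vskip 2mm

\noindent{\bfseries Proof of Theorem \ref{exact}. }
We count the pairs consisting of a word $u\in\W$ and a card guessed correctly
in $\deck(u)$. Write $(a)_+=\max\{a,0\}$, and let $h(x,y,z)$ be the complete
symmetric polynomial of degree $n-2$. It is the second divided difference of
the function $x^n$, and in particular $\beta_S=\sum_{i=0}^{S-1}h(i,S,S)$.

{\it Step 1.} The first guess is correct when the card $1$ is on top. If this
card lies in the pile $\ell$, then each other card has $M-\ell^+$ possible
piles. So the first guess contributes
\begin{equation}\label{first}
\Sigma_0=\sum_{\ell=1}^M(M-\ell^+)^{n-1}=\sum_S\omega_SS^{n-1}.
\end{equation}

{\it Step 2.} Suppose that a card $q$ immediately follows a card $c$. Then $q$
is guessed correctly if and only if no card after $q$ has a value between $c$
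and $q$, and one of the following exclusive conditions holds for the history
ending at $c$;
\begin{itemize}
\item[(1)] it is rising and $c<q$,
\item[(2)] it is falling and $c>q$,
\item[(3)] it is rising, $c>q$, and no card after $q$ is larger than $c$,
\item[(4)] it is falling, $c<q$, and no card after $q$ is smaller than $c$.
\end{itemize}
Let $\ell$ and $k$ be the piles of $c$ and $q$. By \eqref{slot}, $c$ precedes
$q$ if and only if $\ell\leq k^-$ when $c<q$, and $\ell\leq k^+$ when $c>q$.
We expand the direction by Lemma \ref{direction}. In the term of $\chi_j$, each
of the other $n-2$ cards must either precede the slot $(j,c)$ or follow $q$,
and the second choice is forbidden for the values excluded above.

These cards choose their piles independently. By \eqref{slot}, the number of
choices depends only on whether the card is below, between or above $c$ and $q$
in value. Summing over the values of $c$ and $q$ therefore gives $h$ evaluated
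at these three numbers. The result does not depend on $\ell$, so the sum over
$\ell$ gives a multiplicity. Thus the four cases contribute
{\allowdisplaybreaks
\begin{align*}
\Sigma_1&=\sum_{j,k}(-1)^{j-1}(k^--j^+)_+\ h(j^-+M-k^-,\ j^+,\ j^++M-k^+),\\
\Sigma_2&=\sum_{j,k}(-1)^{j}(k^+-j^-)_+\ h(j^-+M-k^-,\ j^-,\ j^++M-k^+),\\
\Sigma_3&=\sum_{j,k}(-1)^{j-1}(k^+-j^+)_+\ h(j^-+M-k^-,\ j^-,\ j^+),\\
\Sigma_4&=\sum_{j,k}(-1)^{j}(k^--j^-)_+\ h(j^-,\ j^+,\ j^++M-k^+),
\end{align*}}%
where $1\leq j,k\leq M$. We have $M^nE_{n,m}=\Sigma_0+\cdots+\Sigma_4$.

{\it Step 3.} In $\Sigma_1$ and $\Sigma_2$, let $i$ be the middle argument of
$h$, and write the non-zero multiplicity as $M+1-S$. Then $S\in\{2,4,\ldots,M\}$
and $0\leq i<S$, where $i$ is even in $\Sigma_1$ and odd in $\Sigma_2$. If
$0<i<S-1$, then there are two values of $j$ and two of $k$, and the four signed
values of $h$ add up to $h(i,S,S)-h(i,S-2,S-2)$. If $i=0$, then $j=1$ and we
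get $h(0,S,S)+h(0,S-2,S)$. If $i=S-1$, then $k=M$ and we get
$h(S-1,S,S)-h(S-2,S-1,S)$. Now we have
\begin{align*}
\sum_{i=1}^{S-2}h(i,S-2,S-2)&=\beta_{S-2}+\binom{n-1}{2}(S-2)^{n-2},\\
h(0,S-2,S)&=\tfrac12\big(S^{n-1}-(S-2)^{n-1}\big).
\end{align*}
Also, $\sum_S(M+1-S)(\phi_S-\phi_{S-2})=\sum_S\omega_S\phi_S$ for any sequence
with $\phi_0=0$. Hence
\begin{equation}\label{second}
\begin{split}
\Sigma_1+\Sigma_2={}&\sum_S\omega_S\Big(\beta_S+\hf S^{n-1}\Big)
-\binom{n-1}{2}\sum_{S<M}(M-S-1)S^{n-2}\\
&-\hf\sum_S(M+1-S)\big(S^n-2(S-1)^n+(S-2)^n\big).
\end{split}
\end{equation}

{\it Step 4.} Since $\{j^-,j^+\}=\{j-1,j\}$, each non-zero term of $\Sigma_3$
and $\Sigma_4$ is a multiple of $h(j-1,j,S)$ for an even $S$ with
$j^+\leq S\leq M$. Put $d=M-S$. Summing over the at most two values of $k$
that give $S$, we find the following coefficients.
\begin{equation*}
\begin{array}{l|cc}
 & \Sigma_3 & \Sigma_4\\ \hline
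\text{$j$ odd, $S>j$} & d+(d+2) & -(d-2)_+-d\\
\text{$j$ even, $S>j$} & -(d-2)_+-d & d+(d+2)\\
\text{$j$ odd, $S=j-1$} & 0 & -(d-2)_+\\
\text{$j$ even, $S=j$} & -(d-2)_+-d & d
\end{array}
\end{equation*}
The total is $2\omega_S$ if $S>j$, and $-(d-2)_+$ if $S=j^+$. We have
$h(0,0,1)=1$, and for $S\geq2$ the divided differences telescope to
\begin{align*}
\sum_{j=1}^{S-1}h(j-1,j,S)&=S^n-(S-1)^n-S^{n-1},\\
h(S-1,S,S)+h(S,S,S+1)&=(S+1)^n-2S^n+(S-1)^n.
\end{align*}
Therefore,
\begin{equation}\label{third}
\begin{split}
\Sigma_3+\Sigma_4={}&2\sum_S\omega_S\big(S^n-(S-1)^n-S^{n-1}\big)-(M-2)\cdot1^n\\
&-\sum_S(M-S-2)_+\big((S+1)^n-2S^n+(S-1)^n\big).
\end{split}
\end{equation}

Finally, we add \eqref{first}, \eqref{second} and \eqref{third}. Apart from
$\beta_S$, the coefficient of $S^{n-1}$ is
$(1+\hf-2)\omega_S=-\hf\omega_S$. For $1\leq j<M$, the coefficient of $j^n$ is
$-(-1)^j(M-j)$ in \eqref{second} and $2(-1)^j(M-j)$ in \eqref{third}. The
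coefficients of $M^n$ are $-\hf$ and $2$. This gives the formula. \qed

\begin{ex}{\rm
(1) For $m=1$, the formula reduces to Clay's value $E_{n,1}=3n/4$.

(2) Let $n=4$ and $m=2$. The $8$ decks without valleys have $|C(w)|=16$ and
total score $24$. The $16$ decks with one valley have $|C(w)|=8$ and total
score $26$. So $4^4E_{4,2}=592$. Since $\beta_2=29$ and $\beta_4=254$, the
formula gives $384+272-52-12=592$.

(3) For $n=52$ and $m=10$, we get $E_{52,10}\approx9.297$, in agreement with
the simulation in \cite{DFH}. By Theorem \ref{main}, no strategy has a larger
expected score.}
\end{ex}

\subsection{Asymptotics}

\begin{cor}\label{asymptotics} \mbox{}
\begin{itemize}
\item[(1)] For fixed $m$ and $n\rightarrow\infty$, we have
\begin{equation*}
E_{n,m}=\frac{H_M}{M}\,n+\frac32-\frac1{2M}-\sum_{k=1}^M\frac1{k^2}
+O\Big(n^2\Big(1-\frac1m\Big)^n\Big).
\end{equation*}
\item[(2)] If $n\rightarrow\infty$ and $n/M\rightarrow\lambda\in(0,\infty)$,
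then $E_{n,m}/\log n\rightarrow\lambda\coth\lambda$.
\end{itemize}
\end{cor}
\pf (1) In Theorem \ref{exact}, the term $(M-1)^n$ of $\beta_M$ cancels the
term $j=M-1$ of the alternating sum. The powers of $M$ give the stated main
terms, and every other term is $O(n^2(M-2)^n)$.

(2) Since $1-k/M\leq e^{-k/M}$, the sums $\sum_{k=0}^M(k+1)(1-k/M)^{n-2}$ are
bounded. By \eqref{beta}, we have $|\beta_S-nS^{n-1}H_S|\leq2S^n$. Hence
\begin{equation*}
E_{n,m}=\frac nM\sum_S\omega_S\Big(\frac SM\Big)^{n-1}H_S+O(1).
\end{equation*}
Put $S=M-2i$ and divide by $\log n$. By dominated convergence, the limit is
$\lambda\big(1+2\sum_{i\geq1}e^{-2i\lambda}\big)=\lambda\coth\lambda$. \qed
\vskip 2mm

For a uniformly random deck, the optimal expected score is $H_n\sim\log n$. So
$\lambda\coth\lambda$ is the factor which the player gains against the machine.

\begin{thm}\label{clt}
For fixed $m$, the random variable $(T_{n,m}-nH_M/M)/\sqrt n$ converges in
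distribution, as $n\rightarrow\infty$, to a centered normal variable with
variance
\begin{equation*}
\sigma_m^2=\frac1M\sum_{k=2}^M\frac{k-1}{k}
\left(\frac{k-1}{k^2}+\Big(\frac2k-\frac{H_{k-1}}{k-1}\Big)^2\right).
\end{equation*}
\end{thm}
\pf Let $N_k$ be the number of cards in the last $k$ piles, and list these
cards in increasing order. Put $\xi^{(k)}_i=1$ if the $i$th of them lies in the
pile $M-k+1$, and $\xi^{(k)}_i=0$ otherwise. We may generate the shuffle by
filling the piles in order. So we may take the $\xi^{(k)}_i$ ($1\leq k\leq M$,
$i\geq1$) to be independent Bernoulli variables of mean $1/k$, with $N_M=n$ and
$N_{k-1}=N_k-\sum_{i\leq N_k}\xi^{(k)}_i$.

Suppose that a card $q$ is not one of the first two cards of its pile, and let
$c$ be the card before it. The history ending at $c$ has the direction of this
pile. Hence $q$ is guessed correctly if and only if no card of a later pile has
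a value between $c$ and $q$. It follows that
\begin{equation*}
\Big|\,T_{n,m}-\sum_{k=1}^MX_k\,\Big|\leq2M,\qquad\text{where }\
X_k=\sum_{i<N_k}\xi^{(k)}_i\xi^{(k)}_{i+1}.
\end{equation*}

Put $g_0=0$ and $g_k=H_k/k$, so that $g_k=k^{-2}+(1-k^{-1})g_{k-1}$. Let
$\zeta^{(k)}_i=\xi^{(k)}_i-1/k$ and
$Y^{(k)}_i=\zeta^{(k)}_i\big(\zeta^{(k)}_{i+1}+2/k-g_{k-1}\big)$. Then
\begin{equation*}
X_k+g_{k-1}N_{k-1}-g_kN_k=\sum_{i\leq N_k}Y^{(k)}_i+O(1),
\end{equation*}
and summing over $k$ gives
\begin{equation}\label{sum}
T_{n,m}-g_Mn=\sum_{k=1}^M\sum_{i\leq N_k}Y^{(k)}_i+O(1).
\end{equation}
For fixed $k$, the sequence $(Y^{(k)}_i)_i$ is stationary, bounded, centered
and $1$-dependent. Its terms are uncorrelated, with variance
$v_k\big(v_k+(2/k-g_{k-1})^2\big)$, where $v_k=(k-1)/k^2$.

Since $N_k$ is binomial with parameters $n$ and $k/M$, we have
$|N_k-nk/M|\leq n^{2/3}$ with probability tending to $1$. Apply Kolmogorov's
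maximal inequality separately to the odd and the even terms in this range. It
shows that replacing $N_k$ by $\lfloor nk/M\rfloor$ changes \eqref{sum} by
$o(\sqrt n)$ in probability. After this replacement the $M$ inner sums are
independent. A bounded, centered, stationary $1$-dependent sequence satisfies
the central limit theorem \cite{HR}. Hence the limit is normal with variance
$\sum_k\frac kM\,v_k\big(v_k+(2/k-g_{k-1})^2\big)=\sigma_m^2$. \qed

\begin{rem}{\rm
For $m=1$, we have $\sigma_1^2=1/16$ (cf.~\cite{Ku}). For $m=1,2,4$, the values
of $52\,\sigma_m^2$ are about $3.25$, $5.56$ and $5.99$, which are close to the
variances found by simulation for $52$ cards in \cite{DFH}.}
\end{rem}

\end{document}
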